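\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\scal}{scal}
\newcommand{\fr}{\mathfrak}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[On Einstein metrics and geodesic orbit metrics \dots]
{On Einstein metrics and geodesic orbit metrics \\ on compact semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compact semisimple Lie group of dimension at least $10$ carries a left-invariant Einstein metric which is not geodesic orbit. In particular, we construct such metrics on $Sp(2)$ and $SU(4)$, where even non naturally reductive Einstein metrics seem to have been unknown. We also prove that every left-invariant geodesic orbit metric on a compact Lie group which is simple or simply connected is naturally reductive.

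\vspace{2mm}\noindent 2020 Mathematics Subject Classification: 53C25, 53C30, 53C22.

\vspace{2mm}\noindent Key words and phrases: compact Lie groups, left-invariant Einstein metrics, geodesic orbit manifolds, naturally reductive metrics.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, manifolds are connected, and $G$ is a compact connected semisimple Lie group with Lie algebra $\fr g$ and Killing form $B$. A Riemannian manifold is {\it geodesic orbit} if each of its geodesics is an orbit of a one-parameter group of isometries \cite{KV}. It is {\it naturally reductive} if, for some transitive group of isometries, the isotropy algebra has an invariant complement $\fr p$ such that $([U,V]_{\fr p},U)=0$ for all $U,V\in\fr p$. By the geodesic lemma of \cite{KV}, this identity says that every $U\in\fr p$ generates a geodesic through the base point. So naturally reductive manifolds are geodesic orbit. The converse fails in general.

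Fix a bi-invariant inner product $\langle\cdot,\cdot\rangle$ on $\fr g$. A left-invariant metric on $G$ can be written as $\rho=\langle A\,\cdot,\cdot\rangle$, where $A$ is its {\it metric endomorphism}. We write $L(G)$ for the group of left translations, and $R(K)$ for the group of right translations by elements of a subgroup $K$. In this setting the geodesic lemma takes the following form.

\begin{lemma}[\cite{KV,Nik,Sou}]\label{crit}
Let $\rho$ be invariant under $L(G)R(K)$, and let $X\in\fr g$, $W\in\fr k=\Lie(K)$. The orbit $t\mapsto\exp(t(X+W))\exp(-tW)$ is a geodesic if and only if $[AX,X+W]=0$.
\end{lemma}

A metric is {\it Einstein} if its Ricci tensor is proportional to it. Our subject is the following problem: {\it which compact Lie groups carry a left-invariant Einstein metric that is not geodesic orbit?} Yu.G.~Nikonorov \cite{Nik} gave the first example, on the $14$-dimensional group $G_2$. He asked for the least possible dimension (Question~1 in \cite{Nik}) and for the list of simple groups with this property (Question~2 in \cite{Nik}). Let us review what is known.

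\smallskip

J.E.~D'Atri and W.~Ziller \cite{DZ} proved that a left-invariant metric on a simple group $G$ is naturally reductive exactly when, for some closed subgroup $K$, the operator $A$ commutes with $\Ad(K)$ and is scalar on $\fr k^{\perp}$. They found many Einstein metrics of this kind and asked whether there are others. The work begun by K.~Mori on this question led to the following result.

\begin{prop}\label{known}
The following groups have left-invariant Einstein metrics that are not naturally reductive: $SU(n)$ for $n\ge5$ {\rm\cite{Mori,ASS20}}; $SO(n)$ for $n\ge7$ {\rm\cite{AMS,ASS15}}; $Sp(n)$ for $n\ge3$, $E_6$, $E_7$, $E_8$ {\rm\cite{AMS}}; $F_4$ {\rm\cite{CL}}; $G_2$ {\rm\cite{CS}}.
\end{prop}

Nikonorov's example is the metric from \cite{CS}. H.~Chen, Z.~Chen and S.~Deng \cite{CCD} extended his theorem to all groups in Proposition~\ref{known} except $SU(5)$. N.P.~Souris \cite{Sou} showed that an $L(G)R(K)$-geodesic orbit metric on a simple group is naturally reductive when $K$ is a regular subgroup, and his results also cover $SU(5)$. For other special cases see \cite{CCW} and the introduction of \cite{CCYZ}.

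The simple groups missing from Proposition~\ref{known} are, up to local isomorphism, $SU(2)$, $SU(3)$, $Sp(2)=Spin(5)$ and $SU(4)=Spin(6)$. To our knowledge, all left-invariant Einstein metrics previously found on them, including those in \cite{GLP}, are naturally reductive.

For non-simple groups, Z.~Yan and S.~Deng \cite{YD} constructed non naturally reductive Einstein metrics on $F^n$, where $F$ is simple and $n$ is composite. The smallest such group is $SU(2)^4$, of dimension $12$. Y.~Nikolayevsky and Yu.G.~Nikonorov \cite{NN} proved that geodesic orbit metrics on the Ledger--Obata spaces $F^{n+1}/\diag(F)\cong F^n$ are naturally reductive. In the opposite direction, a recent preprint of S.~Gu and W.~Qi \cite{GQ} classifies the left-invariant Einstein metrics on $SU(2)^2$, and all of them are naturally reductive.

\smallskip

Our main result is Theorem~\ref{main}: {\it every compact semisimple Lie group of dimension at least $10$ has a left-invariant Einstein metric that is not geodesic orbit.} Together with \cite{GQ}, it reduces the problem to the groups $SU(3)$ and $SU(2)^3$, which we do not settle.

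In Section 2 we show that left-invariant geodesic orbit metrics on simple or simply connected compact groups are naturally reductive, with no hypothesis on the isotropy group (Theorem~\ref{gonr}). Sections 3 and 4 contain the new Einstein metrics on $Sp(2)$ and $SU(4)$. Section 5 deals with $SU(3)\times SU(2)$, $SU(3)^2$ and $SU(2)^4$. In Section 6 we deduce Theorem~\ref{main} and state what remains open. All decimal fractions below are exact rational numbers, and all inequalities can be checked by hand.

\section{Geodesic orbit metrics on compact semisimple Lie groups}

We need two facts about the connected isometry group $I(\rho)$ of a left-invariant metric $\rho$ on $G$.

(i) If $G$ is simple, then $I(\rho)=L(G)R(K)$ for a closed connected subgroup $K\subset G$ (T.~Ochiai and T.~Takahashi \cite{OT}).

(ii) If $G$ is simply connected, then $\rho$ is isometric to a left-invariant metric $\rho'$ such that $I(\rho')=L(G)R(K')$ for a closed connected subgroup $K'\subset G$ (H.~Ozeki \cite[Theorem 3]{Oz}).

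\smallskip

As in \cite{CCYZ}, it is convenient to work with the inverse of the metric endomorphism.

\begin{prop}\label{alg}
Let $K$ be a closed connected subgroup of $G$, and let $A$ be a metric endomorphism commuting with $\Ad(K)$. Suppose that for each $X\in\fr g$ there is $W\in\fr k$ with $[AX,X+W]=0$. Then there is an operator $D$, acting by a scalar on each simple ideal of $\fr g$, such that the image of $A^{-1}-D$ lies in $\fr k$.
\end{prop}

\begin{remark}
The hypothesis implies that the quadratic form $\langle A^{-1}P,P\rangle$ lies in the Poisson centre of the algebra of $K$-invariant polynomials on $\fr g$. Thus Proposition~\ref{alg} is essentially the quadratic case of F.~Knop's description of this centre in terms of the invariants of $\fr g$ and of $\fr k$ \cite{Knop}. The elementary proof below does not use that result.
\end{remark}

\begin{proof}
Put $C=A^{-1}$ and let $\fr z(P)$ be the centralizer of $P$ in $\fr g$. With $P=AX$, the hypothesis reads
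\begin{equation}\label{hyp}
CP\in\fr k+\fr z(P)\qquad\text{for all }P\in\fr g.
\end{equation}
Let $\fr n$ be the largest ideal of $\fr g$ contained in $\fr k$. Since $C$ commutes with $\ad(\fr n)$, it preserves $\fr n$ and $\fr n^\perp$. There is nothing to prove on $\fr n$, and \eqref{hyp} passes to the pair $(\fr n^\perp,\fr k\cap\fr n^\perp)$. So we may assume that $\fr k$ contains no non-zero ideal of $\fr g$.

A Cartan subalgebra is spanned by its regular elements. Hence \eqref{hyp} gives
\begin{equation}\label{cartan}
C(\fr t)\subset\fr k+\fr t\qquad\text{for every Cartan subalgebra }\fr t.
\end{equation}
For a root $\alpha$ of $\fr t$, let $\fr t_\alpha=\Ker\alpha$, and let $\fr s_\alpha\cong su(2)$ be the corresponding root subalgebra. We call $\fr t$ {\it generic} if $\fr t\cap\fr k=0$ and $\fr s_\alpha\not\subset\fr k$ for all $\alpha$.

For any maximal torus $T$ with Lie algebra $\fr t$, the subalgebra $\Ad(g^{-1})\fr t$ is generic for a dense set of $g\in G$. Indeed, $T$ is abelian, so its principal isotropy group on $G/K$ is the kernel of the action. This kernel is finite, because $\fr k$ contains no ideal. Thus $\fr t\cap\Ad(g)\fr k=0$ on an open dense set. Also, the conjugates of $\fr s_\alpha$ span a non-zero ideal, so the condition $\Ad(g^{-1})\fr s_\alpha\subset\fr k$ defines a proper analytic subset of $G$.

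Let $\fr t$ be generic. By \eqref{cartan} there is a unique linear map $\varphi:\fr t\to\fr t$ with $CP-\varphi P\in\fr k$ for all $P\in\fr t$. We claim that $\varphi(\fr t_\alpha)\subset\fr t_\alpha$ for every root $\alpha$.

Put $V=\fr k+\fr t_\alpha$ and $\fr l=\fr k\cap(\fr t_\alpha\oplus\fr s_\alpha)$. The space $V\cap\fr s_\alpha$ is the projection of $\fr l$ to $\fr s_\alpha$, so it is a subalgebra. It is a proper subalgebra, since otherwise $\fr s_\alpha=[\fr l,\fr l]\subset\fr k$. Hence its dimension is at most $1$, and there are $Y_1,Y_2\in\fr s_\alpha$ that are linearly independent modulo $V$. Both $\fr t_\alpha\oplus\mathbb RY_1$ and $\fr t_\alpha\oplus\mathbb RY_2$ are Cartan subalgebras. For $P\in\fr t_\alpha$, inclusion \eqref{cartan} therefore yields
$$
CP\in(V+\mathbb RY_1)\cap(V+\mathbb RY_2)=V.
$$
So $\varphi P\in\fr t\cap(\fr k+\fr t_\alpha)=\fr t_\alpha$, as claimed.

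It follows that every root is an eigenvector of the transpose of $\varphi$. If two simple roots are adjacent in the Dynkin diagram, then their sum is a root, so they have the same eigenvalue. Therefore $\varphi$ is scalar on $\fr t\cap\fr g_i$ for each simple ideal $\fr g_i$ of $\fr g$.

Let $\pi:\fr g\to\fr g/\fr k$ be the projection. The spaces $\fr t\cap\fr g_i$ with $\fr t$ generic fill a dense subset of $\fr g_i$. By continuity,
$$
\pi(CP)\wedge\pi(P)=0\qquad\text{for all }P\in\fr g_i.
$$
Write $\pi(CP)=c(P)\pi(P)$ for $P\in\fr g_i\setminus\fr k$. If $\pi(P)$ and $\pi(P')$ are independent, then linearity gives $c(P)=c(P+P')=c(P')$. A compact simple Lie algebra has no subalgebra of codimension $1$, so $\dim\pi(\fr g_i)\ge2$. Consequently $c(P)$ is a constant $c_i$, and we take $D|_{\fr g_i}=c_i\operatorname{Id}$.
\end{proof}

\begin{theorem}\label{gonr}
Let $G$ be a compact Lie group that is simple or simply connected. A left-invariant Riemannian metric on $G$ is geodesic orbit if and only if it is naturally reductive.
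\end{theorem}

\begin{proof}
Let $\rho$ be geodesic orbit. By (i) and (ii) we may assume that $I(\rho)=L(G)R(K)$. Lemma~\ref{crit} shows that Proposition~\ref{alg} applies. The linear map $W(X)=DAX-X=(D-A^{-1})AX$ takes values in $\fr k$ and is $\Ad(K)$-equivariant. Moreover, $[AX,X+W(X)]=[AX,DAX]=0$. Hence
$$
\fr p=\{(X+W(X),W(X))\,|\,X\in\fr g\}\subset\fr g\oplus\fr k
$$
is an invariant complement to the isotropy algebra $\diag(\fr k)$, and each of its vectors generates a geodesic through $e$. So $\rho$ is naturally reductive. The converse holds for all Riemannian manifolds.
\end{proof}

\begin{corollary}\label{eigen}
If $G$ is simple and $\rho$ is geodesic orbit, then at most one eigenspace of $A$ fails to be a subalgebra of $\fr g$.
\end{corollary}

\begin{proof}
Here $D=c\operatorname{Id}$. An eigenspace of $A^{-1}$ with eigenvalue different from $c$ lies in $\fr k$. It is $\ad(\fr k)$-invariant, so it is a subalgebra.
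\end{proof}

\section{A left-invariant Einstein metric on the group $Sp(2)$}

We first recall the tools used in this and the next two sections. If $\{e_i\}$ is a $\rho$-orthonormal basis of $\fr g$, then the scalar curvature of $\rho$ is (see \cite[7.39]{Bes})
\begin{equation}\label{scal}
\scal=-\frac12\sum_iB(e_i,e_i)-\frac12\sum_{i<j}|[e_i,e_j]|_\rho^2 .
\end{equation}

\begin{lemma}\label{var}
Let $\Gamma$ be a group of automorphisms of $\fr g$. If $\rho$ is a critical point of $\scal$ on the set of $\Gamma$-invariant inner products of a fixed volume, then $\rho$ is Einstein.
\end{lemma}

This is the usual variational principle \cite{Bes,WZ}: on metrics of fixed volume the gradient of $\scal$ is minus the traceless Ricci tensor, and this tensor is $\Gamma$-invariant. We locate critical points by the Poincar\'e--Miranda theorem.

\begin{lemma}[see \cite{Kul}]\label{PM}
Let $f_1,\dots,f_n$ be continuous functions on a product of $n$ closed intervals. Suppose that, for each $i$, the function $f_i$ is positive on one of the two faces orthogonal to the $i$-th axis and negative on the other. Then the $f_i$ have a common zero.
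\end{lemma}

We identify $sp(2)$ with $so(5)$ and let the matrices $E_{ab}=e_ae_b^T-e_be_a^T$, $a<b$, be $\langle\cdot,\cdot\rangle$-orthonormal. Then $B=-6\langle\cdot,\cdot\rangle$. Put
$$
K_1=E_{32},\quad K_2=E_{13},\quad K_3=E_{21},\quad P_i=E_{i4},\quad R_i=E_{i5},\quad E=E_{45},
$$
where $i=1,2,3$. Let $\Gamma$ be generated by conjugations with the upper left block $SO(3)$ and with $\diag(1,1,1,1,-1)$. The $\Gamma$-modules $\Lin(K_i)$ and $\Lin(P_i)$ are equivalent and absolutely irreducible. The irreducible modules $\Lin(R_i)$ and $\mathbb RE$ occur once each. So the $\Gamma$-invariant inner products are exactly those with an orthonormal basis
\begin{equation}\label{sp2}
K_i/\sqrt x,\qquad \sqrt w\,\widetilde P_i,\qquad\sqrt y\,R_i,\qquad\sqrt z\,E,\qquad\text{where }\widetilde P_i=P_i+\tau K_i,
\end{equation}
for some $x,w,y,z>0$ and $\tau\in\mathbb R$.

\begin{theorem}\label{thsp2}
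The group $Sp(2)$ has an Einstein metric of the form \eqref{sp2} that is not geodesic orbit.
\end{theorem}

\begin{proof}
The operators $\ad(K_i)$ annihilate $E$ and act on each of the triples $K_j$, $\widetilde P_j$, $R_j$ by the vector product. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$, the other brackets are
\begin{gather*}
[\widetilde P_i,\widetilde P_j]=2\tau\widetilde P_k+(1-\tau^2)K_k,\qquad [R_i,R_j]=K_k,\qquad
[\widetilde P_i,R_j]=-[\widetilde P_j,R_i]=\tau R_k,\\
[\widetilde P_i,R_i]=-E,\qquad[E,\widetilde P_i]=-R_i,\qquad[E,R_i]=\widetilde P_i-\tau K_i .
\end{gather*}
Formula \eqref{scal} gives $\scal=\frac32F$, where
$$
F=\frac1x+6w+6y+2z-\frac{yz}w-\frac{wy}z-\frac{wz}y-x\bigl(w^2(1-\tau^2)^2+y^2+\tau^2yz\bigr).
$$
The volume is determined by $x^{-3}w^3y^3z$. By Lemma~\ref{var} we have to solve
$$
F_\tau=0,\qquad -xF_x=yF_y=3zF_z=wF_w .
$$
Put $w=1$ and $p=yz$. If $p<2$, then $\tau=\sqrt{1-p/2}$ satisfies $F_\tau=0$. With this choice $wF_w=6+p-y/z-z/y-xp^2/2$. Subtracting this from $-xF_x$, $yF_y$ and $3zF_z$, we obtain
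\begin{align*}
f_1&=\frac1x-6-p+\frac yz+\frac zy+x\Bigl(y^2+p+\frac{p^2}4\Bigr),\\
f_2&=6y-6-2p+\frac{2z}y-x(2y^2+p-p^2),\\
f_3&=6z-6-4p+\frac{4y}z-\frac{2z}y-x(3p-2p^2).
\end{align*}
We look for a common zero of these functions of $(x,y,z)$ in the box
$$
0.24\le x\le0.26,\qquad1.2\le y\le1.28,\qquad0.72\le z\le0.76 .
$$
In the box $0.86<p<1$. Hence $\partial_xf_2<0$ and $\partial_xf_3<0$, and also
\begin{align*}
\partial_yf_1&=x(2y+z+pz/2)+(1/z-z)-z/y^2>0.55-0.53>0,\\
\partial_zf_1&=y\bigl(x(1+p/2)-1\bigr)+(1/y-y/z^2)<0,\\
\partial_zf_2&=(2/y-2y)+xy(2p-1)<-0.73+0.34<0,\\
\partial_yf_3&=4(1/z-z)+2z/y^2+xz(4p-3)>0 .
\end{align*}
Thus the sign on each face is decided at a single vertex:
$$
\begin{array}{ll}
x=0.24:\quad & f_1\ge f_1(0.24,\,1.20,\,0.76)>0.08,\\
x=0.26: & f_1\le f_1(0.26,\,1.28,\,0.72)<-0.01,\\
y=1.20: & f_2\le f_2(0.24,\,1.20,\,0.72)<-0.04,\\
y=1.28: & f_2\ge f_2(0.26,\,1.28,\,0.76)>0.06,\\
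z=0.72: & f_3\ge f_3(0.26,\,1.20,\,0.72)>0.04,\\
z=0.76: & f_3\le f_3(0.24,\,1.28,\,0.76)<-0.02.
\end{array}
$$
Lemma~\ref{PM} gives a common zero, and hence an Einstein metric with $\tau\neq0$.

Its metric endomorphism equals $1/y\in(0.7,0.9)$ on $\Lin(R_i)$ and $1/z>1$ on $\mathbb RE$. On each plane $\Lin(K_i,P_i)$ it has the matrix
$$
\begin{pmatrix}x&-\tau x\\-\tau x&1+\tau^2x\end{pmatrix},
$$
with one eigenvalue $\mu<x$ and the other greater than $1$. So $\Lin(R_i)$ is a full eigenspace, and it is not a subalgebra. The $\mu$-eigenspace is spanned by vectors $K_i+bP_i$. Here $b\ne0$ since $\tau\ne0$, and $b\neq\pm1$ since the diagonal entries differ. The identity $[K_1+bP_1,K_2+bP_2]=(1+b^2)K_3+2bP_3$ shows that this eigenspace is not a subalgebra either. It remains to apply Corollary~\ref{eigen}.
\end{proof}

\section{A left-invariant Einstein metric on the group $SU(4)$}

We identify $su(4)$ with $so(6)=so(\mathbb R^3\otimes\mathbb R^2)$ and take $\langle\cdot,\cdot\rangle=-B$. Let
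$$
J_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J=J_1J_2,
$$
and let $\mathcal S$ be the space of traceless symmetric $3\times3$ matrices. Then $so(6)$ is the orthogonal sum of
\begin{gather*}
\fr p_1=so(3)\otimes\operatorname{Id},\qquad\fr p_2=so(3)\otimes J_1,\qquad\fr p_3=so(3)\otimes J_2,\\
\fr p_4=\mathbb R\operatorname{Id}\otimes J,\qquad\fr p_5=\mathcal S\otimes J,
\end{gather*}
whose dimensions $d_i$ are $3,3,3,1,5$. Let $\Gamma$ be generated by conjugations with $SO(3)\otimes\operatorname{Id}$, $\operatorname{Id}\otimes J_1$ and $\operatorname{Id}\otimes J_2$. The $\fr p_i$ are irreducible and pairwise inequivalent $\Gamma$-modules. So the $\Gamma$-invariant inner products are
\begin{equation}\label{su4}
\sum_{i=1}^5x_i\langle\cdot,\cdot\rangle|_{\fr p_i},\qquad(x_1,\dots,x_5)=(x,\,ye^t,\,ye^{-t},\,z,\,w),
\end{equation}
with $x,y,z,w>0$ and $t\in\mathbb R$.

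\begin{theorem}\label{thsu4}
The group $SU(4)$ has an Einstein metric of the form \eqref{su4} that is not geodesic orbit.
\end{theorem}

\begin{proof}
Following \cite{WZ}, let $[ijk]$ be the sum of the numbers $\langle[X,Y],Z\rangle^2$, where $X,Y,Z$ run through orthonormal bases of $\fr p_i,\fr p_j,\fr p_k$. These symbols are symmetric, $\sum_{j,k}[ijk]=d_i$, and \eqref{scal} becomes
$$
\scal=\frac12\sum_i\frac{d_i}{x_i}-\frac14\sum_{i,j,k}[ijk]\frac{x_k}{x_ix_j}.
$$
Conjugations with $\operatorname{Id}\otimes J_1$ and $\operatorname{Id}\otimes J_2$ define a $\mathbb Z_2^2$-grading, and $\ad(\fr p_1)$ preserves each $\fr p_i$. So, up to permutations, only $[1ii]$, $[234]$ and $[235]$ can be non-zero. The numbers $[1ii]$ are proportional to the trace forms of the $so(3)$-modules $\fr p_i$, that is, to $1,1,1,0,5$. The relations $\sum_{j,k}[ijk]=d_i$ for $i=1,4,5$ now give
$$
[111]=[122]=[133]=\frac38,\qquad[155]=\frac{15}8,\qquad[234]=\frac12,\qquad[235]=\frac58 .
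$$
With $s=e^t+e^{-t}$, the function $F=32\scal$ is
$$
F=\frac3x+\frac{48s}y-\frac{3x(s^2-2)+8z+10w}{y^2}-\frac{15x}{w^2}+\frac{32-8s^2}z+\frac{100-10s^2}w .
$$
The volume is determined by $x^3y^6zw^5$. By Lemma~\ref{var}, it suffices to find a point with $s>2$ where $F_s=0$ and the four quantities
$$
r_x=-xF_x/6,\qquad r_y=-yF_y/12,\qquad r_z=-zF_z/2,\qquad r_w=-wF_w/10
$$
are equal. Put $y=1$. Then $F_s=0$ means that
\begin{equation}\label{w}
\frac{10}w=\frac{24}s-3x-\frac8z,
\end{equation}
and we have
\begin{align*}
r_x&=\frac1{2x}+\frac x2\Bigl(s^2-2+\frac5{w^2}\Bigr),&
r_y&=4s-\frac{x(s^2-2)}2-\frac{4z}3-\frac{5w}3,\\
r_z&=4z-\frac{4(s^2-4)}z,&
r_w&=w+\frac{10-s^2}w-\frac{3x}{w^2}.
\end{align*}
Define $w$ by \eqref{w} on the box
$$
0.145\le x\le0.155,\qquad2\le z\le2.08,\qquad2.48\le s\le2.51 .
$$
The right side of \eqref{w} lies between $5.09$ and $5.4$. Hence
$$
1.85<w<1.97,\qquad0.112<\frac{3x}{w^2}<0.136,\qquad5.43<s^2-2+\frac5{w^2}<5.77 .
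$$
We bound an expression $aw+b/w$ with $a,b>0$ from below by $2\sqrt{ab}$. By convexity, it is bounded from above by the larger of its values at $1.85$ and $1.97$. Since $3.6999\le10-s^2\le3.8496$, this gives $3.847<w+(10-s^2)/w<3.931$. Therefore
$$
3.71<r_w<3.82
$$
on the whole box.

We have $r_x>3.84$ for $x=0.145$ and $r_x<3.68$ for $x=0.155$. Likewise, $r_z<3.7$ for $z=2$ and $r_z>3.89$ for $z=2.08$. So $r_x-r_w$ and $r_z-r_w$ have opposite signs on the corresponding opposite faces. For the last pair of faces, we use \eqref{w} to write
$$
r_y-r_w=\Bigl(4s+\frac{16}s\Bigr)-\frac{x(s^2+2)}2-\frac43\Bigl(z+\frac4z\Bigr)-\Bigl(\frac{8w}3+\frac{50/3-s^2}w\Bigr)+\frac{3x}{w^2}.
$$
Estimating the five terms separately, we get
$$
\begin{array}{ll}
s=2.48:\quad&r_y-r_w<16.372-0.590-5.333-10.591+0.136=-0.006,\\
s=2.51:&r_y-r_w>16.414-0.644-5.338-10.537+0.112=0.007 .
\end{array}
$$
By Lemma~\ref{PM}, the box contains a point with $r_x=r_y=r_z=r_w$. It gives an Einstein metric, and we choose $t>0$.

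Since $1.97+1/1.97<2.48$, we have $1.97<e^t<2.51$. Consequently
$$
x<e^{-t}<w<\min\{e^t,z\}.
$$
So $\fr p_3$ and $\fr p_5$ are full eigenspaces of the metric endomorphism. Neither is a subalgebra, because $[\fr p_3,\fr p_3]=[\fr p_5,\fr p_5]=\fr p_1$. Corollary~\ref{eigen} completes the proof.
\end{proof}

\section{Left-invariant Einstein metrics on three non-simple groups}

In this section $G=G_1\times G_2$ is one of the groups
$$
\text{(a) }SU(3)\times SU(2),\qquad\text{(b) }SU(3)\times SU(3),\qquad\text{(c) }SU(2)^2\times SU(2)^2 .
$$
In cases (b) and (c) our metrics are of the type studied by Yan and Deng \cite{YD}. The existence of a non naturally reductive Einstein metric in case (c) is due to them; we include this case because the same argument covers it.

Let $\fr k_i\subset\fr g_i$ be $so(3)\subset su(3)$, the diagonal of $su(2)\oplus su(2)$, or all of $su(2)$, as appropriate. In each case there is an involution $\theta_i$ of $\fr g_i$ with fixed set $\fr k_i$. Its $(-1)$-eigenspace $\fr m_i$ has dimension $n_i=5$, $3$ or $0$, respectively. We identify both $\fr k_i$ with $su(2)$. Let $\fr k\subset\fr k_1\oplus\fr k_2$ be the diagonal, and let $K$ be the corresponding subgroup.

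Choose $\langle\cdot,\cdot\rangle$ so that it is proportional to $B$ on each $\fr g_i$ and restricts to minus the Killing form of $su(2)$ on $\fr k_i$. Then $-B=(1+\gamma_i)\langle\cdot,\cdot\rangle$ on $\fr g_i$, where $\gamma_i=5$, $1$ or $0$, respectively. Note that $n_i(1+\gamma_i)=6\gamma_i$.

Let $\Gamma$ be generated by $\Ad(K)$, $\theta_1$ and $\theta_2$. For a $\Gamma$-invariant metric, $A^{-1}$ is a scalar $u_i$ on $\fr m_i$. On $\fr k_1\oplus\fr k_2=su(2)\otimes\mathbb R^2$, the operator $A$ is given by a positive definite matrix $h=(h_{ij})$, which we parametrize by
\begin{equation}\label{h}
h^{-1}=(h^{ij})=\begin{pmatrix}r_0+r_1&r_0\\r_0&r_0+r_2\end{pmatrix},\qquad
h=\frac1{\sigma}\begin{pmatrix}r_0+r_2&-r_0\\-r_0&r_0+r_1\end{pmatrix},
\end{equation}
where $\sigma=r_0r_1+r_0r_2+r_1r_2$.

In \eqref{scal}, the Killing form contributes $\sum_i\bigl(\frac32(1+\gamma_i)h^{ii}+3\gamma_iu_i\bigr)$. Brackets inside $\fr k_1\oplus\fr k_2$ contribute $-\frac34\sum_{i,j}h_{ij}(h^{ij})^2$. Brackets of $\fr k_1\oplus\fr k_2$ with $\fr m_i$ contribute $-\frac32\gamma_ih^{ii}$, and brackets inside $\fr m_i$ contribute $-\frac34\gamma_iu_i^2h_{ii}$. Substituting \eqref{h}, we get $\scal=\frac34F$, where
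$$
F=r_0+r_1+r_2+\frac{r_0r_1r_2}{\sigma}+\sum_{i=1}^2\gamma_i(4u_i-u_i^2h_{ii}).
$$
The volume is determined by $\sigma^3u_1^{n_1}u_2^{n_2}$.

\begin{prop}\label{prodein}
In each of the three cases there is a $\Gamma$-invariant Einstein metric $\rho$ with
\begin{equation}\label{ineq}
r_0,r_1,r_2>0,\qquad u_1<r_1,\qquad u_1h_{11}<1 .
\end{equation}
In cases {\rm(b)} and {\rm(c)} it also satisfies $r_1=r_2$ and $u_1=u_2$.
\end{prop}

\begin{proof}
In case (a), both $F$ and the volume are unchanged when $r_0$ and $r_2$ are interchanged. So it suffices to find a critical point on the fixed set of this symmetry. Write $r_0=r_2=s/2$, $r_1=t-s/4$ and $u_1=u$. Then $\sigma=st$, $h_{11}=1/t$ and
$$
F=t+s-\frac{s^2}{16t}+20u-\frac{5u^2}t .
$$
At $t=1$ the equations $tF_t=sF_s=\frac35uF_u$ read
$$
1+\frac{s^2}{16}+5u^2=s-\frac{s^2}8=12u-6u^2 .
$$
The first holds for $u=\sqrt{(4-s)(3s-4)/80}$. With this $u$, the function $12u-6u^2-s+s^2/8$ equals $-10/9$ at $s=4/3$ and $12/\sqrt{20}-1.8>0$ at $s=2$. So there is a solution with $4/3<s<2$. It has $u<0.23$, $r_1>0.5$ and $h_{11}=1$.

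In cases (b) and (c) we use the symmetry that interchanges the indices $1$ and $2$. Write $\gamma_i=\gamma$, $n_i=n$, $u_i=u$, $r_1=r_2=s/2$ and $r_0=t-s/4$. Then $\sigma=st$, $h_{11}=h_{22}=1/s+1/(4t)$ and
$$
F=t+s-\frac{s^2}{16t}+2\gamma\Bigl(4u-\frac{u^2}s-\frac{u^2}{4t}\Bigr).
$$
At $t=1$ the equations $tF_t=sF_s=\frac3{2n}uF_u$ read
$$
1+\frac{s^2}{16}+\frac{\gamma u^2}2=s-\frac{s^2}8+\frac{2\gamma u^2}s=(1+\gamma)\Bigl(2u-\frac{u^2}s-\frac{u^2}4\Bigr).
$$
The first holds for $u=\sqrt{s(4-3s)/(8\gamma)}$. The second then becomes $f(s)=0$, where
$$
f(s)=2(1+\gamma)u-\frac{(1+\gamma)(4-3s)(4+s)}{32\gamma}-1-\frac s4+\frac{s^2}8 .
$$
For $\gamma=5$ we have $f(1)=12/\sqrt{40}-1.3125>0$ and $f(4/3)=-10/9$. For $\gamma=1$ we have $f(0.9)=\sqrt{2.34}-1.521875>0$ and $f(1)=\sqrt2-1.4375<0$. In both cases there is a solution with $0.9<s<4/3$. It has $r_0>0$, $u<0.4<r_1$ and $h_{11}<1.4$.
\end{proof}

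Fact (i) of Section 2 is not available for these groups, so we have to determine the isometry group.

\begin{prop}\label{isom}
The metrics of Proposition~{\rm\ref{prodein}} satisfy $I(\rho)=L(G)R(K)$.
\end{prop}

\begin{proof}
The $\fr k$-module $\fr g$ is a sum of irreducible modules of dimensions $3$ and $5$. We first prove the following assertion.

\smallskip
$(*)$ {\it The space $\fr g$ is not a $\rho$-orthogonal sum of two $\ad(\fr k)$-invariant subalgebras, each containing a $3$-dimensional $\fr k$-submodule.}
\smallskip

The sum of all $3$-dimensional submodules is a subalgebra $su(2)\otimes\mathbb R^N$, where $\mathbb R^N$ has the coordinatewise product. Here $N=2$ in cases (a) and (b), and $N=4$ in case (c). On this subalgebra $\rho$ is given by a symmetric $N\times N$ matrix $H$. For $N=2$ we have $H=h$. For $N=4$,
$$
H(a,a)=h(\bar a,\bar a)+\frac{(a_1-a_2)^2+(a_3-a_4)^2}{4u_1},\qquad\bar a=\Bigl(\frac{a_1+a_2}2,\frac{a_3+a_4}2\Bigr).
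$$
By \eqref{h} and \eqref{ineq}, all off-diagonal entries of $H$ are negative and all row sums are positive. Let $\chi_S$ be the characteristic vector of a non-empty set $S\subset\{1,\dots,N\}$. Then $H(\chi_{\{i\}},\chi_S)$ is negative for $i\notin S$ and positive for $i\in S$. In particular, it is never zero.

A decomposition as in $(*)$ would split $\mathbb R^N$ into an $H$-orthogonal sum of two non-zero subalgebras. Each subalgebra of $\mathbb R^N$ has a basis consisting of characteristic vectors of pairwise disjoint sets. By the above, none of the sets in the two bases is a singleton. For $N=2$ this is impossible. For $N=4$, each basis must then come from two sets of size $2$, and both subalgebras contain $(1,1,1,1)$. This contradiction proves $(*)$.

\smallskip

Now take $\rho'$ and $K'$ as in fact (ii), together with an isometry $\psi:(G,\rho)\to(G,\rho')$ fixing $e$. The differential of $\psi$ conjugates $\ad(\fr k)$ to $\ad(\fr k^0)$ for some subalgebra $\fr k^0\cong su(2)$ of $\fr k'$. So $\fr k^0$ has trivial centralizer in $\fr g$. Its projection to a simple ideal of $\fr g$ is therefore either the whole ideal $su(2)$ or a maximal subalgebra $so(3)\subset su(3)$. It follows that $\fr k'$ is semisimple, and that its projection to each simple ideal of $\fr g$ is simple.

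Suppose that $\fr k'=\fr k'_+\oplus\fr k'_-$ is a sum of two non-zero ideals. Exactly one of them projects non-trivially to any given simple ideal of $\fr g$. Hence $\fr g=\fr g_+\oplus\fr g_-$ is a sum of ideals with $\fr k'_\pm\subset\fr g_\pm$. These ideals are $\rho'$-orthogonal, since $\fr g_+=[\fr k'_+,\fr g_+]$ and $[\fr k'_+,\fr g_-]=0$. Each of them contains a $3$-dimensional $\fr k^0$-submodule. They define complementary orthogonal integrable distributions invariant under $I(\rho')$. The pull-backs of these distributions by $\psi$ are invariant under $L(G)R(K)$, so they come from two subalgebras of the kind excluded by $(*)$.

Thus $\fr k'$ is simple and embeds in every simple ideal of $\fr g$. If $\dim\fr k'=3$, then $\dim I(\rho)=\dim G+3$ and we are done. Otherwise we are in case (b), with $\fr k'\cong su(3)$, and $\Lie(I(\rho))$ is a sum of three ideals $su(3)$.

In that situation the projection of $\Lie(L(G))$ to each of the three ideals is zero or onto. One of the projections is zero, because $L(G)$ commutes with $R(K)$. So the centralizer of $\Lie(L(G))$ is isomorphic to $su(3)$. This centralizer is the algebra of left-invariant Killing fields. Viewed in $\fr g$, it contains $\fr k$, and hence projects onto $\fr g_1$. Then $\rho|_{\fr g_1}$ is $\ad(\fr g_1)$-invariant. This means that $u_1h_{11}=1$, contrary to \eqref{ineq}.
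\end{proof}

\begin{prop}\label{prodgo}
The Einstein metrics of Proposition~{\rm\ref{prodein}} are not geodesic orbit.
\end{prop}

\begin{proof}
Suppose that $\rho$ is geodesic orbit. By Proposition~\ref{isom} and Lemma~\ref{crit}, Proposition~\ref{alg} applies to the subgroup $K$. The operator $A^{-1}-D$ is symmetric, commutes with $\ad(\fr k)$, and has image in the simple algebra $\fr k$. So it equals $c$ times the orthogonal projection onto $\fr k$. Comparing the blocks that map $\fr g_1$ to $\fr g_2$, we get $c=2r_0$. Then $D$ equals $r_1$ on $\fr k_1$ and $u_1$ on $\fr m_1$. But $\fr k_1$ projects non-trivially to each simple ideal of $\fr g_1$, so $D=r_1\operatorname{Id}$ on all of $\fr g_1$. Hence $u_1=r_1$, contrary to \eqref{ineq}.
\end{proof}

\section{Compact semisimple Lie groups of dimension at least $10$}

\begin{theorem}\label{main}
Every compact connected semisimple Lie group $G$ with $\dim G\ge10$ has a left-invariant Einstein metric $\rho$ such that $(G,\rho)$ is not a geodesic orbit manifold. Equivalently, this holds whenever $G$ is not locally isomorphic to $SU(2)$, $SU(2)^2$, $SU(3)$ or $SU(2)^3$.
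\end{theorem}

\begin{proof}
Killing fields lift to coverings, so the universal cover of a geodesic orbit manifold is geodesic orbit. We may therefore assume that $G$ is simply connected.

Suppose first that $G$ is simple. For $Sp(2)$ and $SU(4)$ we use Theorems~\ref{thsp2} and~\ref{thsu4}. Any other simple group of dimension at least $10$ covers a group from Proposition~\ref{known}. By Theorem~\ref{gonr}, the Einstein metric given there is not geodesic orbit. Neither is its lift to $G$: by fact (i) and Lemma~\ref{crit}, the geodesic orbit property on a simple group depends only on the pair $(\fr g,A)$.

In general we can write $G=G'\times G''$, where $G'$ is either a simple group of dimension at least $10$ or one of the three groups of Section 5. Indeed, suppose that all simple factors of $G$ are $SU(2)$ or $SU(3)$. If $SU(3)$ occurs, there must be at least one more factor. If it does not occur, there are at least four factors $SU(2)$.

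By the simple case and Proposition~\ref{prodgo}, the group $G'$ has a left-invariant Einstein metric $\rho'$ that is not geodesic orbit. Its Einstein constant is positive, since $G'$ is compact and is not a torus (see \cite[7.4]{Bes}). Equip $G''$ with the multiple $\rho''$ of the Killing metric that has the same Einstein constant. Then $\rho=\rho'+\rho''$ is Einstein.

The submanifold $G'\times\{e\}$ is totally geodesic, so the tangential part of a Killing field of $\rho$ along it is a Killing field of $\rho'$. If $\rho$ were geodesic orbit, every geodesic of $\rho'$ would be an integral curve of such a field. This contradicts the choice of $\rho'$.
\end{proof}

Some restriction on the dimension is necessary. Einstein metrics on $SU(2)$ have constant curvature. According to \cite{GQ}, every left-invariant Einstein metric on $SU(2)^2$ is homothetic to the product of two round spheres or to the standard metric on $SU(2)^3/\diag(SU(2))$. All these metrics are geodesic orbit.

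So Theorem~\ref{main} answers Question~2 of \cite{Nik} for every simple Lie algebra other than $su(3)$. For Question~1 of \cite{Nik} it gives the upper bound $10$. Together with \cite{GQ}, it shows that the least dimension among simply connected groups is $8$, $9$ or $10$. By Theorem~\ref{gonr}, what is left of both questions can be stated as follows.

\begin{quest}
Is every left-invariant Einstein metric on $SU(3)$ naturally reductive?
\end{quest}

\begin{quest}
Is every left-invariant Einstein metric on $SU(2)^3$ naturally reductive?
\end{quest}

\end{document}
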